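\documentclass[12pt]{article}
\title{A short proof that weakly o-minimal fields can fail generic differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\dcl}{\operatorname{dcl}}

\begin{document}

\maketitle

\begin{abstract}
  Johnson recently found a real closed field $M \subseteq \Rr$, closed
  under a power function $x^\alpha$, such that
  $(M,+,\cdot,\le,x^\alpha)$ has a weakly o-minimal theory and
  $x^\alpha$ is nowhere differentiable in $M$.  We give a short proof
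  of his theorem, for the same exponents and the same field.  The
  field is cut out by a derivation, which we obtain on all of $\Rr$ by
  extending a linear functional.  We need neither a Schanuel property
  nor a description of definable closure.
\end{abstract}

\section{Introduction} \label{intro}
A theory of linearly ordered structures is \emph{weakly o-minimal} if,
in each of its models, the definable sets in one variable are finite
unions of convex sets.  In an o-minimal field, a definable function of
one variable has a derivative at all but finitely many points.
Macpherson, Marker, and Steinhorn \cite[\S7.3, Problem~3]{mms} asked
what can be said about differentiability in weakly o-minimal fields.
Johnson \cite[Theorems~1.4 and 6.6]{johnson} showed that it can fail
everywhere:
\begin{theorem}[{Johnson; see Theorem~\ref{main}}] \label{main-0}
  Let $\alpha$ be a positive real number which is not 0-definable in
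  $\Rr_{\exp} = (\Rr,+,\cdot,\le,\exp)$.  There is a real closed field
  $M \subseteq \Rr$, not containing $\alpha$, such that $f(x) =
  x^\alpha$ maps $M_{>0}$ into itself and
  \begin{itemize}
  \item the complete theory of $(M,+,\cdot,\le,f)$ is weakly
    o-minimal, hence dp-minimal;
  \item in this structure, $f$ has a derivative at no point.
  \end{itemize}
\end{theorem}
All but countably many positive $\alpha$ satisfy the hypothesis.
Acosta, Halevi, Hasson, Johnson, and Peterzil \cite{ahhjp} have since
proved that nothing worse can happen: derivatives exist generically
once they are allowed to lie in the Cauchy completion.  They quote the
example from \cite{johnson}, and we know of no other proof of
Theorem~\ref{main-0}.  The purpose of this note is to give a simpler
one.  (The appendix of \cite{johnson}, on the exchange property, is a
separate matter which we leave aside.)

\subsection*{Outline of the construction}
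We keep Johnson's idea of taking $M$ to be the constants of a
\emph{twisted derivation}, meaning a derivation $\delta$ with
\begin{equation} \label{twisted}
  \delta \alpha = 1, \qquad
  \delta(x^\alpha) = \alpha x^{\alpha-1} \delta x \quad \text{for } x > 0.
\end{equation}
Two things must be shown: that $\delta$ exists, and that $\delta b$
depends definably on $(a,\delta a)$ when $b$ is a definable function
of $a$.  These occupy Sections~3--5 of \cite{johnson}.  There, each
positive 0-definable number is first realized as a coordinate of a
nonsingular solution of a square system of equations.  This uses
polynomial boundedness, quasianalyticity, and a nearest point
argument.  Differentiating the system gives a candidate value of
$\delta$.  The Schanuel property of Bays, Kirby, and Wilkie \cite{bkw}
is then used to show that different systems give the same value, and
the rules for a derivation are checked by combining and enlarging
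systems.

We get $\delta$ in one step, by passing to logarithms.  The hypothesis
on $\alpha$ gives a derivation $\partial$ on $\Rr$ which obeys the
chain rule for $\exp$ and has $\partial \alpha = 1$.  We look for a
derivation $\delta$ with $\delta \alpha = 1$ which misses that chain
rule by exactly $\partial$:
\begin{equation} \label{log}
  \frac{\delta(e^u)}{e^u} = (\delta - \partial) u
  \quad \text{for all } u \in \Rr.
\end{equation}
The derivation $\delta - \partial$ kills $\alpha$, so it commutes with
multiplication by $\alpha$, and this is precisely the second identity
in (\ref{twisted}).  Since (\ref{log}) is a system of linear equations
in the unknown $\delta$, we need only check that it is consistent.
That is Lemma~\ref{consistent}.

Once $\delta$ is available on all of $\Rr$, nonsingular solutions
become unnecessary.  Write $b$ in terms of $a$ by an existential
formula and apply $\delta$ to the equations.  We get linear conditions
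which $\delta b$ is already known to satisfy.  It does not matter
whether they determine the derivatives of the quantified variables, as
long as they determine $\delta b$.  A Noetherian induction
(Lemma~\ref{tangent}) gives finitely many equations which do this for
all $a$ at once.

Several ingredients are borrowed.  The differential forms and the
commutator identity of Section~\ref{exist} come from Ax's proof of his
functional Schanuel theorem \cite{ax}, and Lemma~\ref{consistent} is a
weak form of one step in that proof.  Kirby \cite[Theorem~6.3]{kirby}
used the same forms to extend derivations which do obey the chain
rule, and \cite{bkw} applies Ax's theorem to derivations such as
$\partial$.  Lemma~\ref{tangent} is a version of a familiar
desingularization argument; compare \cite{tougeron,wilkie,jones-wilkie}
and \cite[Lemma~3.3]{johnson}.  The deduction of weak o-minimality in
Section~\ref{example} is Johnson's.  Our contribution is
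equation~(\ref{log}) and the resulting direct route to definability.

\subsection*{Outline of the paper}
Section~\ref{review} states the two theorems we rely on, both of which
are also used in \cite{johnson}.  We construct $\delta$ in
Section~\ref{exist}, prove its definability property in
Section~\ref{define}, and deduce the theorem in Section~\ref{example}.
Section~\ref{further} raises a question about other exponents.

\subsection*{Notation and conventions}
Fix $\alpha$ as in Theorem~\ref{main-0}.  Let $\Rr_\alpha$ be the real
ordered field with a constant for $\alpha$ and the function
$x^\alpha$, given the value $0$ when $x \le 0$.  We write
``0-definable'' when no parameters are allowed.  For $D \subseteq
\Rr^{n+1}$ and $a \in \Rr^n$, put $D_a = \{b \in \Rr : (a,b) \in D\}$.
A \emph{derivation} is an additive map $\Rr \to \Rr$ satisfying the
Leibniz rule, unless another field is named.  Derivations act on tuples
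coordinatewise.

\section{Review of prior results} \label{review}
\begin{fact}[Wilkie \cite{wilkie}] \label{omin}
  $\Rr_{\exp}$ is o-minimal.  Consequently, so is $\Rr_\alpha$.
\end{fact}
\begin{fact}[Miller \cite{miller}; see also \cite{foster}] \label{mc}
  Every formula in the language of $\Rr_\alpha$ is equivalent in
  $\Rr_\alpha$ to an existential formula.
\end{fact}
We also use three basic properties of o-minimal fields
\cite{pillay-steinhorn,vdd}.  Definable closure is a pregeometry;
definable functions of one variable are differentiable off a finite
set; and for definable $D \subseteq \Rr^{n+1}$, the number of
connected components of $D_a$ is bounded independently of $a$.

\begin{remark} \label{normal}
  If $D \subseteq \Rr^k$ is 0-definable in $\Rr_\alpha$, then there is
  a polynomial $P$ over $\Qq[\alpha]$ such that
  \[
    D = \{x \in \Rr^k : P(x,y_1,\ldots,y_m,y_1^\alpha,\ldots,y_m^\alpha) = 0
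    \text{ for some } y \in \Rr_{>0}^m\}.
  \]
  Indeed, take an existential definition of $D$.  Remove negations by
  trichotomy, and add quantified variables so that powers occur only
  in clauses $s = t^\alpha$.  Such a clause says that $(t = y \wedge s
  = y^\alpha) \vee (t = -y \wedge s = 0) \vee (t = s = 0)$ for some $y
  > 0$.  An inequality $s < t$ says that $t - s = y$ for some $y > 0$.
  Write each of the other quantified variables as a difference of two
  positive ones.  Finally, merge the equations into one, using sums of
  squares for conjunctions and products for disjunctions.
\end{remark}

\section{The twisted derivation $\delta$} \label{exist}
The first lemma is standard.  It is our only use of the hypothesis on
$\alpha$.
\begin{lemma} \label{partial}
  There is a derivation $\partial$ with $\partial \alpha = 1$ and
  $\partial(e^u) = e^u \partial u$ for all $u \in \Rr$.
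\end{lemma}
\begin{proof}
  Work in $\Rr_{\exp}$, and extend $\{\alpha\}$ to a $\dcl$-basis
  $\{\alpha\} \sqcup B$ of $\Rr$.  Every real number is $g(\alpha)$
  for some $B$-definable $g : \Rr \to \Rr$.  Since $\alpha \notin
  \dcl(B)$, no finite $B$-definable set contains $\alpha$.  Therefore
  $g$ is differentiable at $\alpha$.  Likewise, if $h$ is
  $B$-definable and $g(\alpha) = h(\alpha)$, then $\alpha$ is not on
  the boundary of $\{t : g(t) = h(t)\}$, so $g = h$ near $\alpha$.
  Thus $\partial(g(\alpha)) := g'(\alpha)$ is well-defined, and the
  required identities are rules of calculus.
\end{proof}
Fix such a $\partial$.  For any derivation $\eta$, measure the failure
of the chain rule by
\[
  \ell_\eta(u) = \frac{\eta(e^u)}{e^u} - \eta u.
\]
This is $\Rr$-linear in $\eta$, and $\ell_\partial = 0$.  The
commutator $[\partial,\eta] = \partial \eta - \eta \partial$ is again
a derivation, and $[\partial,\eta]y/y = \partial(\eta y/y) -
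\eta(\partial y/y)$ for $y \ne 0$.  Taking $y = e^u$ and subtracting
$[\partial,\eta]u$ gives
\begin{equation} \label{bracket}
  \ell_{[\partial,\eta]}(u)
  = \partial(\ell_\eta(u)) - \eta(\ell_\partial(u))
  = \partial(\ell_\eta(u)).
\end{equation}

\begin{lemma} \label{consistent}
  Let $u, c \in \Rr^n$.  If $\sum_i c_i \ell_\eta(u_i) = 0$ for every
  derivation $\eta$, then $\sum_i c_i \partial u_i = 0$.
\end{lemma}
\begin{proof}
  Fix $u$, and let $W \subseteq \Rr^n$ be the subspace of those $c$
  which satisfy the hypothesis.  If $c \in W$, then applying
  $\partial$ and using (\ref{bracket}) gives
  \[
    0 = \sum_i (\partial c_i) \ell_\eta(u_i)
      + \sum_i c_i \ell_{[\partial,\eta]}(u_i)
      = \sum_i (\partial c_i) \ell_\eta(u_i)
  \]
  for every $\eta$, so $\partial c \in W$.  It suffices to prove the
  conclusion when $c$ belongs to the reduced row echelon basis of $W$.
  Then $\partial c$ is a vector in $W$ which vanishes in every pivot
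  position, so $\partial c = 0$.

  Put $t = \sum_i c_i u_i$.  We must show that $\partial t = 0$.  If
  not, then $t$ is transcendental over $\Qq(c)$, because $\partial$
  kills everything algebraic over $\Qq(c)$.  Extending $t$ to a
  transcendence basis, we get a field $k \supseteq \Qq(c)$ such that
  $t$ is transcendental over $k$ and $\Rr$ is algebraic over $k(t)$.
  Let $\eta$ be the extension to $\Rr$ of the derivation $d/dt$ of
  $k(t)$.  With $y_i = e^{u_i}$, the hypothesis reads
  \begin{equation} \label{one}
    \sum_i c_i \frac{\eta y_i}{y_i} = \sum_i c_i \eta u_i = \eta t = 1.
  \end{equation}
  Now expand at $t = \infty$.  That is, embed $\Rr$ over $k(t)$ into
  the algebraically closed field of Puiseux series in $t^{-1}$ over
  $k^{\mathrm{alg}}$.  Derivations extend uniquely along algebraic
  extensions in characteristic $0$, so $\eta$ becomes termwise
  differentiation.  This lowers the leading exponent by at least $1$.
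  Hence the left side of (\ref{one}) involves only negative powers of
  $t$, a contradiction.
\end{proof}

\begin{theorem} \label{existence}
  There is a derivation $\delta : \Rr \to \Rr$ satisfying
  \textup{(\ref{twisted})}.
\end{theorem}
\begin{proof}
  Let $d : \Rr \to \Omega$ be the universal derivation into the
  $\Rr$-vector space of K\"ahler differentials of $\Rr$ over $\Qq$.
  The derivations of $\Rr$ are exactly the maps $\lambda \circ d$ with
  $\lambda : \Omega \to \Rr$ linear.  Put $\omega_u = d(e^u)/e^u -
  du$, so that $\ell_{\lambda \circ d}(u) = \lambda(\omega_u)$.  By
  Lemma~\ref{consistent}, every linear relation $\sum_i c_i
  \omega_{u_i} = 0$ implies $\sum_i c_i \partial u_i = 0$.  So there is
  a linear $\lambda$ with $\lambda(\omega_u) = -\partial u$ for all $u
  \in \Rr$.

  Let $\delta = \lambda \circ d + r \partial$, with $r \in \Rr$ chosen
  to make $\delta \alpha = 1$.  As $\ell_\partial = 0$, we have
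  $\ell_\delta(u) = -\partial u$, which is (\ref{log}).  Since
  $(\delta - \partial)\alpha = 0$, for $x = e^u$ we get
  \[
    \frac{\delta(x^\alpha)}{x^\alpha}
    = (\delta - \partial)(\alpha u)
    = \alpha (\delta - \partial) u
    = \alpha \frac{\delta x}{x}. \qedhere
  \]
\end{proof}
Fix such a $\delta$.  From here on we use only (\ref{twisted}), and
definability refers to $\Rr_\alpha$ unless stated otherwise.

\section{Definability of $\delta$} \label{define}
Given $n$ and $m$, let $U = \Rr^n \times \Rr \times \Rr_{>0}^m$, with
coordinates $(x_1,\ldots,x_n,y_0,y_1,\ldots,y_m)$.  Consider the ring
\[
  R = \Qq[\alpha, x_1,\ldots,x_n, y_0, y_1^{\pm 1},\ldots,y_m^{\pm 1},
    y_1^\alpha,\ldots,y_m^\alpha]
\]
of functions on $U$.  Its elements are analytic and 0-definable, and
it is closed under partial derivatives.  Write $\nabla G$ for the
gradient of $G \in R$, and $\nabla_y G$ for its gradient in
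$y_0,\ldots,y_m$ alone.  A \emph{zero set} is the set of common zeros
in $U$ of a subset of $R$.  Being finitely generated over $\Qq$, the
ring $R$ is Noetherian, so zero sets satisfy the descending chain
condition.

For each $G \in R$ there is $G^\delta \in R$ such that
\begin{equation} \label{chain}
  \delta(G(p)) = G^\delta(p) + \nabla G(p) \cdot \delta p
  \quad \text{for all } p \in U.
\end{equation}
Indeed, by (\ref{twisted}) we can take $G^\delta = 1$ for the constant
function $\alpha$, and $G^\delta = 0$ for the other generators and for
rational constants.  For $G+H$ and $GH$ we can take $G^\delta +
H^\delta$ and $G^\delta H + G H^\delta$.

The next lemma says that if $y_0$ cannot move within a fiber of a zero
set, then linear equations from a fixed finite list detect this.
\begin{lemma} \label{tangent}
  For every zero set $Z$ there is a finite $S \subseteq R$ with the
  following property.  Let $p = (a,b,c) \in Z$, and suppose $y_0$
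  takes only finitely many values on $Z \cap \{x = a\}$.  If $v =
  (v_0,\ldots,v_m) \in \Rr^{m+1}$ satisfies
  \[
    \nabla_y G(p) \cdot v = 0 \quad
    \text{for all } G \in S \text{ with } G(p) = 0,
  \]
  then $v_0 = 0$.
\end{lemma}
\begin{proof}
  We use Noetherian induction, the case $Z = \varnothing$ being
  trivial.  Let $I \subsetneq R$ be the ideal of functions vanishing on
  $Z$.  Choose $G_1,\ldots,G_r \in I$ and an $r$-element set $J
  \subseteq \{0,\ldots,m\}$, with $r$ as large as possible, such that
  \[
    \Delta = \det \frac{\partial(G_1,\ldots,G_r)}{\partial(y_J)} \notin I.
  \]
  Here $r = 0$ is allowed, with $\Delta = 1$.  The zero set $Z' = Z
  \cap \{\Delta = 0\}$ is smaller than $Z$, so induction gives a finite
  set $S'$ for it.  We claim that $S = S' \cup \{G_1,\ldots,G_r\}$
  works for $Z$.  Points of $Z'$ are handled by $S'$, so let $p$ and
  $v$ be as in the statement, with $\Delta(p) \ne 0$.

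  For $k \in \{0,\ldots,m\} \setminus J$, define
  \[
    X_k H = \det \frac{\partial(G_1,\ldots,G_r,H)}{\partial(y_J,y_k)}.
  \]
  Expanding along the last row, we see that $X_k$ is a vector field in
  the directions $y_J, y_k$, with coefficients in $R$, and that the
  coefficient of $\partial/\partial y_k$ is $\Delta$.  Also $X_k G_i =
  0$ for each $i$.  So the $m+1-r$ vectors $X_k(p) \in \Rr^{m+1}$ are
  linearly independent and orthogonal to the $r$ linearly independent
  vectors $\nabla_y G_i(p)$.  It follows that $v$ is a linear
  combination of the $X_k(p)$.

  It remains to see that each $X_k(p)$ has $y_0$-component zero.  Let
  $\gamma$ be a local integral curve of $X_k$ with $\gamma(0) = p$.  It
  is analytic, and it stays in $\{x = a\}$.  The maximality of $r$
  gives $X_k I \subseteq I$.  So for $H \in I$ and $j \ge 0$,
  \[
    (H \circ \gamma)^{(j)}(0) = (X_k^j H)(p) = 0,
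  \]
  whence $H \circ \gamma = 0$.  Thus $\gamma$ stays in $Z \cap \{x =
  a\}$.  The continuous function $y_0 \circ \gamma$ therefore takes
  finitely many values, and so it is constant.
\end{proof}

\begin{theorem} \label{definability}
  For every 0-definable $D \subseteq \Rr^{n+1}$ there is a 0-definable
  $E \subseteq \Rr^{2n+2}$ such that, whenever $D_a$ is finite and $b
  \in D_a$,
  \[
    (a,b,\delta a,w) \in E \iff w = \delta b.
  \]
\end{theorem}
\begin{proof}
  By Remark~\ref{normal}, $D$ is the projection to the coordinates
  $(x,y_0)$ of a 0-definable zero set $Z \subseteq U$, for some $m$.
  Take $S$ as in Lemma~\ref{tangent}.  Let $E$ consist of the tuples
  $(a,b,u,w)$ for which there are $c, z \in \Rr^m$ such that $p =
  (a,b,c)$ lies in $Z$ and
  \begin{equation} \label{linear}
    G^\delta(p) + \nabla G(p) \cdot (u,w,z) = 0 \quad
    \text{for all } G \in S \text{ with } G(p) = 0.
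  \end{equation}
  As $S$ is finite, $E$ is 0-definable.

  By (\ref{chain}), the vector $\delta p$ solves (\ref{linear}) at
  every $p \in Z$.  So $(a,b,\delta a,\delta b) \in E$ whenever $b \in
  D_a$.  Conversely, suppose $D_a$ is finite and $(a,b,\delta a,w) \in
  E$, witnessed by $c$ and $z$.  Subtracting the two solutions $(\delta
  a,w,z)$ and $\delta p$ of (\ref{linear}) gives
  \[
    \nabla_y G(p) \cdot (w - \delta b, z - \delta c) = 0 \quad
    \text{for all } G \in S \text{ with } G(p) = 0.
  \]
  By Lemma~\ref{tangent}, $w = \delta b$.
\end{proof}

\section{The counterexample} \label{example}
Let $K$ be any elementary substructure of $\Rr_\alpha$, for instance
$\Rr$ itself, and let
\[
  M = \{x \in K : \delta x = 0\}.
\]
By a \emph{trace} we mean a set $D \cap M^n$ with $D \subseteq \Rr^n$
0-definable.
\begin{lemma} \label{project}
  If $X \subseteq M^{n+1}$ is a trace, then so is its projection to
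  $M^n$.
\end{lemma}
\begin{proof}
  Write $X = D \cap M^{n+1}$, and take $E$ as in
  Theorem~\ref{definability}.  Let $D'$ be the 0-definable set of $a
  \in \Rr^n$ such that either $D_a$ has nonempty interior, or
  $(a,b,0,0) \in E$ for some $b \in D_a$.  We check that for $a \in
  M^n$, the set $D_a$ meets $M$ if and only if $a \in D'$.

  If $D_a$ has nonempty interior, then both conditions hold, since
  $\Qq \subseteq M$.  Otherwise $D_a$ is finite by o-minimality, and so
  it is contained in $K$.  As $\delta a = 0$, an element $b \in D_a$
  lies in $M$ exactly when $(a,b,0,0) \in E$.
\end{proof}

\begin{theorem} \label{main}
  Let $f(x) = x^\alpha$ for $x \in M_{>0}$.
  \begin{enumerate}
  \item $M$ is a real closed field, $f(M_{>0}) \subseteq M_{>0}$, and
    $\alpha \notin M$.
  \item The complete theory of $(M,+,\cdot,\le,f)$ is weakly
    o-minimal, hence dp-minimal.
  \item In $(M,+,\cdot,\le,f)$, the function $f$ has a derivative at
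    no point of $M_{>0}$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  \begin{enumerate}
  \item The kernel of a derivation is a relatively algebraically
    closed subfield of $\Rr$.  So $M$ is relatively algebraically
    closed in the real closed field $K$, and is real closed.  The other
    two claims follow from (\ref{twisted}).
  \item Unnested atomic formulas define traces, and traces are closed
    under boolean operations and projections (Lemma~\ref{project}).  So
    any formula $\varphi(x_1,\ldots,x_n,y)$ defines in $M$ a trace $D
    \cap M^{n+1}$.  Let $N$ bound the number of connected components of
    the sets $D_a$.  Then for every $a \in M^n$, the set $\varphi(a,M) =
    D_a \cap M$ is a union of at most $N$ convex subsets of $M$.  This
    is a first-order statement, so it holds in every model of the
    theory.  Weakly o-minimal theories are dp-minimal by \cite{dgl}.
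  \item Suppose $f$ has derivative $L \in M$ at $a$.  The difference
    quotients of $f$ between $a$ and $a + 1/j$ then converge to $L$ as
    $j \to \infty$, in $M$ and hence in $\Rr$.  So $L = \alpha f(a)/a$,
    and $\alpha = aL/f(a) \in M$, contradicting (1). \qedhere
  \end{enumerate}
\end{proof}
For a nowhere differentiable function defined on all of $M$, send $x
\ne 0$ to $f(|x|)$ and send $0$ to $1$.

\begin{remark}
  Taking $K = \dcl(\varnothing)$ gives exactly the field of
  \cite{johnson}.  For $b \in K$, apply Theorem~\ref{definability} with
  $n = 0$ and $D = \{b\}$.  Then $\delta b$ is the only $w$ with $(b,w)
  \in E$, so $\delta b \in K$.  If $\delta'$ is any derivation of $K$
  satisfying (\ref{twisted}), then (\ref{chain}) holds for $\delta'$ at
  points with coordinates in $K$.  Choosing the witness $c$ in $K$
  shows that $(b,\delta' b) \in E$, so $\delta' b = \delta b$.  Thus
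  $\delta$ restricts to the unique twisted derivation of $K$, which
  reproves \cite[Theorem~1.5]{johnson}.  Applying
  Theorem~\ref{definability} to graphs of functions reproves
  \cite[Theorem~1.7]{johnson}.
\end{remark}

\section{Directions for further research} \label{further}
Facts~\ref{omin} and \ref{mc} hold for every exponent.
Sections~\ref{define} and \ref{example} therefore apply to any $\alpha
> 0$ for which (\ref{twisted}) has a solution.  Such an $\alpha$ must
be transcendental, since $\delta \alpha \ne 0$.
\begin{question}
  Does $\Rr$ carry a twisted derivation for every positive
  transcendental $\alpha$?
\end{question}
The method of Section~\ref{exist} says nothing about $\alpha = e$, for
example, because a derivation obeying the chain rule for $\exp$ must
kill $e$.

\begin{thebibliography}{99}

\bibitem{ahhjp}
J.~P. Acosta, Y.~Halevi, A.~Hasson, W.~Johnson, and Y.~Peterzil.
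On differentiability in weakly o-minimal expansions of fields.
arXiv:2610.03628, 2026.

\bibitem{ax}
J.~Ax.  On Schanuel's conjectures.
\emph{Ann. of Math.}, 93:252--268, 1971.

\bibitem{bkw}
M.~Bays, J.~Kirby, and A.~J. Wilkie.
A Schanuel property for exponentially transcendental powers.
\emph{Bull. Lond. Math. Soc.}, 42:917--922, 2010.

\bibitem{dgl}
A.~Dolich, J.~Goodrick, and D.~Lippel.
Dp-minimality: basic facts and examples.
\emph{Notre Dame J. Form. Log.}, 52:267--288, 2011.

\bibitem{vdd}
L.~van den Dries.  \emph{Tame Topology and O-minimal Structures}.
Cambridge University Press, 1998.

\bibitem{foster}
T.~Foster.
Uniform model-completeness for the real field expanded by power functions.
\emph{J. Symbolic Logic}, 75:1441--1461, 2010.

\bibitem{johnson}
W.~Johnson.
Weakly o-minimal fields have the exchange property but not generic
differentiability.  arXiv:2606.08527, 2026.

\bibitem{jones-wilkie}
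G.~O. Jones and A.~J. Wilkie.  Locally polynomially bounded structures.
\emph{Bull. Lond. Math. Soc.}, 40:239--248, 2008.

\bibitem{kirby}
J.~Kirby.  Exponential algebraicity in exponential fields.
\emph{Bull. Lond. Math. Soc.}, 42:879--890, 2010.

\bibitem{mms}
D.~Macpherson, D.~Marker, and C.~Steinhorn.
Weakly o-minimal structures and real closed fields.
\emph{Trans. Amer. Math. Soc.}, 352:5435--5483, 2000.

\bibitem{miller}
C.~Miller.  Expansions of the real field with power functions.
\emph{Ann. Pure Appl. Logic}, 68:79--94, 1994.

\bibitem{pillay-steinhorn}
A.~Pillay and C.~Steinhorn.  Definable sets in ordered structures.~I.
\emph{Trans. Amer. Math. Soc.}, 295:565--592, 1986.

\bibitem{tougeron}
J.-C. Tougeron.
Alg\`ebres analytiques topologiquement noeth\'eriennes. Th\'eorie de
Khovanskii.  \emph{Ann. Inst. Fourier}, 41:823--840, 1991.

\bibitem{wilkie}
A.~J. Wilkie.
Model completeness results for expansions of the ordered field of real
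numbers by restricted Pfaffian functions and the exponential function.
\emph{J. Amer. Math. Soc.}, 9:1051--1094, 1996.

\end{thebibliography}

\end{document}
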